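# Unique Determination of Z′ Couplings at Unpolarized pp and e⁺e⁻ Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that unpolarized lepton-pair data fix all five couplings of a family-universal $Z'$ uniquely. The data are the $pp\to\ell^+\ell^-$ distribution, and the cross section and forward-backward asymmetry of $e^+e^-\to\mu^+\mu^-$ at one energy below the resonance. Beam polarization, heavy flavor tagging and rare decays are not needed. The result holds at tree level for every choice of charges that gives a dilepton signal. The couplings follow in closed form, with an error bound common to all models, and uniqueness persists if the width is not resolved. The hadron collider alone fixes all products of quark and lepton couplings, including their signs, except on two explicit surfaces where exactly two solutions exist. No $E_6$ or left-right model lies on these surfaces.

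## Introduction

The origin of a heavy gauge boson $Z'$ would have to be inferred from its couplings to quarks and leptons. Cvetič [1], and del Aguila and Cvetič [2], compared the LHC and a 500 GeV $e^+e^-$ collider for this purpose. Their LHC probes [3] measure the magnitudes of three ratios of couplings and leave an eight-fold ambiguity. For four typical models with $M_{Z'}\simeq1$ TeV, the $e^+e^-$ collider removes the ambiguity if it has a polarized electron beam and can tag heavy flavors.

Petriello and Quackenbush [4] later extracted four combinations of squared couplings from the dilepton peak. The work closest to ours is that of Li, Petriello and Quackenbush [5]. Their fits to three test models show that interference with the photon and the $Z$ can determine signs. They use polarized Møller scattering to separate the quark and lepton normalizations. Other studies, such as [6–8], discriminate among benchmark models at future machines.

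These numerical analyses do not decide whether the solution is unique for arbitrary charges, or which models can imitate each other exactly. Here we settle both questions. We classify all ambiguities of the hadron collider data (Theorem 1). We then show that two unpolarized muon-pair observables remove them without exception (Theorem 2), even if the width is unknown (Theorem 3). Theorem 4 treats charges that do not commute with $SU(2)_L$.

## Probes at the hadron collider

As in [1], we assume family universality, neglect $Z$–$Z'$ mixing and, until Theorem 4, take $[Q',T_i]=0$. We work at tree level with massless fermions and known parton distributions. In units of the hypercharge coupling $g_Y$, the $Z'$ couplings are
$$v=(q,u,d)=\frac{g_2}{g_Y}(\hat g^q_{L2},\hat g^u_{R2},\hat g^d_{R2}),\qquad w=(l,r)=\frac{g_2}{g_Y}(\hat g^\ell_{L2},\hat g^\ell_{R2}).$$
A dilepton signal requires $v\ne0$ and $w\ne0$, which we assume. The common sign of all five couplings is unphysical.

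We allow any $c=\cot^2\theta_W$ in $[3,7/2]$, that is, $2/9\le\sin^2\theta_W\le1/4$. We define
$$a=\frac{3c+1}{8}\in\Big[\frac54,\frac{23}{16}\Big],\qquad b=\frac{3c-1}{4}\in\Big[2,\frac{19}{8}\Big].$$

At the hadron collider we drop terms of relative order $M_Z^2/\hat s$, which is below 1% for dilepton masses above 1 TeV. For quark and lepton couplings $g,g'$, the helicity amplitude is then proportional to
$$c\,T_3T_3'+YY'+gg'D,\qquad D=\frac{\hat s}{\hat s-M^2+iM\Gamma},$$
where $M$ and $\Gamma$ are the $Z'$ mass and width.

Unpolarized data depend on four sums $F_i$ of squared amplitudes [9]. They correspond to up or down quarks whose chirality is the same as, or opposite to, that of the lepton:

| $i$ | channel | $Z'$ products $V_i$ | $k_i$ | $\lambda_i$ |
|---|---|---|---|---|
| 1 | up, same | $(ql,\ ur)$ | $a$ | $-2/3$ |
| 2 | up, opposite | $(qr,\ ul)$ | $1/2$ | $-1/3$ |
| 3 | down, same | $(ql,\ dr)$ | $b$ | $1/3$ |
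| 4 | down, opposite | $(qr,\ dl)$ | $-1$ | $1/6$ |

The two standard model amplitudes in channel $i$ are $\lambda_i(k_i,1)$. Therefore
$$F_i=|\lambda_i(k_i,1)+DV_i|^2=\lambda_i^2(1+k_i^2)+2\lambda_iJ_i\,{\rm Re}\,D+N_i|D|^2. \tag{1}$$
There are two kinds of probes:

- (i) the peak coefficients $N_i=|V_i|^2$;
- (ii) the interference coefficients
$$J_1=a\,ql+ur,\quad J_2=\tfrac12qr+ul,\quad J_3=b\,ql+dr,\quad J_4=-qr+dl. \tag{2}$$

Let $y$ be the dilepton rapidity and $z$ the cosine of the lepton angle. The distribution in $(\hat s,y,z)$ is proportional to
$$(1+z^2)\big[L_u^+(F_1+F_2)+L_d^+(F_3+F_4)\big]+2z\big[L_u^-(F_1-F_2)+L_d^-(F_3-F_4)\big].$$
Here $L_f^\pm$ are the parts of the parton luminosities that are even and odd in $y$. The four $F_i$ can be separated because the ratios $L_d^\pm/L_u^\pm$ depend on $y$. For example, Eq. (19) of [4], which includes NLO corrections and cuts at $M=1.5$ TeV, gives ratios 0.74 and 0.42 in two rapidity bins for the even part. For the odd part it gives 0.47 and 0.37.

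The poles of (1) determine $M$ and $\Gamma$. The functions ${\rm Re}\,D$ and $|D|^2$ are linearly independent, so the dilepton distribution is equivalent to $M$, $\Gamma$ and the eight numbers $J_i,N_i$.

## Probes at the e⁺e⁻ collider

We use only $e^+e^-\to\mu^+\mu^-$, at one energy with $160\ {\rm GeV}\le\sqrt s<M$. We neglect the boson widths but keep $M_Z$. With $\epsilon=s/(M^2-s)$, the angular distribution is proportional to $(1+z)^2H_++(1-z)^2H_-$, where
$$H_+=(A_L-\epsilon l^2)^2+(A_R-\epsilon r^2)^2,\qquad H_-=2(A_X-\epsilon lr)^2. \tag{3}$$
The cross section and the forward-backward asymmetry are equivalent to $H_+$ and $H_-$.

With $s_W^2=\sin^2\theta_W=1-c_W^2$ and $\zeta=s/(s-M_Z^2)$, the standard model amplitudes are
$$A_L=c_W^2+\zeta\,\frac{(\frac12-s_W^2)^2}{s_W^2},\qquad A_R=c_W^2+\zeta s_W^2,\qquad A_X=c_W^2-\zeta\big(\tfrac12-s_W^2\big).$$
Since $1<\zeta<3/2$, they obey
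$$A_R\ge1,\qquad 0\le A_L-A_R\le\tfrac3{16},\qquad A_X>\tfrac13. \tag{4}$$

Define
$$\rho=\epsilon(l^2+r^2),\qquad m=\epsilon lr,\qquad \gamma=\frac{l^2}{l^2+r^2},\qquad t=\frac rl .$$
The ratio $\gamma$ is called $\gamma_L^\ell$ in [1]. Whenever muon data are used, we restrict attention to models with
$$\rho\le\tfrac12. \tag{5}$$
This says that $Z'$ exchange does not dominate the muon-pair amplitude. The typical models of [1] have $\rho<0.14$ even for $M=1$ TeV and $\sqrt s=500$ GeV.

Condition (5) gives $|m|\le1/4<A_X$, so $m$ is measured directly:
$$m=A_X-\sqrt{H_-/2}. \tag{6}$$
Also, $H_+=(A_L-\gamma\rho)^2+(A_R-(1-\gamma)\rho)^2$. By (4) and (5),
$$\frac{\partial H_+}{\partial\rho}\le-1,\qquad \Big|\frac{\partial H_+}{\partial\gamma}\Big|\le\frac{11}{8}\rho. \tag{7}$$
Thus $\gamma$ and $H_+$ determine $\rho$ as the smaller root of a quadratic:
$$\rho=\frac{h-\sqrt{h^2-g\,(A_L^2+A_R^2-H_+)}}{g},\qquad h=\gamma A_L+(1-\gamma)A_R,\quad g=\gamma^2+(1-\gamma)^2. \tag{8}$$
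The muon data do not fix $\gamma$ by themselves. For $A_L=A_R$, for instance, they are symmetric under $l\leftrightarrow r$.

**Lemma.** *Suppose $w$ and $w'\ne\pm w$ give the same $H_\pm$. Then $\gamma'\ne\gamma$. If $lr\ne0$, then also $1/2\le tt'\le19/8$.*

*Proof.* By (6), $m'=m$. If $\gamma'=\gamma$, then (8) gives $\rho'=\rho$. Then $l^2$, $r^2$ and $lr$ agree, so $w'=\pm w$.

For $lr\ne0$ we have $\epsilon l^2=m/t$ and $\epsilon r^2=mt$. Dividing $H_+-H_+'=0$ by $m(t-t')\ne0$ gives
$$tt'=\frac{2A_L-\epsilon(l^2+l'^2)}{2A_R-\epsilon(r^2+r'^2)}.$$
The bounds follow from (4) and (5). ∎

## Determination of gauge couplings at the hadron collider

The peak coefficients alone do not fix even the magnitudes of the couplings. If $q^2=u^2=d^2$, as in the $\psi$ model, all four $N_i$ equal $q^2(l^2+r^2)$ and say nothing about $\gamma$.

The remedy is to square the interference coefficients and treat quadratic monomials as the unknowns. The same device is known as lifting in phase retrieval [10]. Put
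$$\Delta_i=J_i^2-N_i,\qquad P=(ql)^2,\qquad R=(qr)^2,\qquad \Pi_u=qulr,\qquad \Pi_d=qdlr.$$
Because a single boson is exchanged, the two entries of $V_1$ and the two entries of $V_2$ have the same product, $\Pi_u$. Likewise $V_3$ and $V_4$ share the product $\Pi_d$. Squaring (2) therefore gives four linear equations in four unknowns:
$$\begin{aligned}\Delta_1&=(a^2-1)P+2a\Pi_u, &\qquad \Delta_2&=-\tfrac34R+\Pi_u,\\ \Delta_3&=(b^2-1)P+2b\Pi_d, &\qquad \Delta_4&=-2\Pi_d.\end{aligned} \tag{9}$$
Their coefficients do not depend on the model, and $b>1$. The solution is
$$P=\frac{\Delta_3+b\Delta_4}{b^2-1},\qquad \Pi_u=\frac{\Delta_1-(a^2-1)P}{2a},\qquad R=\tfrac43(\Pi_u-\Delta_2),\qquad \Pi_d=-\tfrac12\Delta_4. \tag{10}$$

Let $N=\sum_iN_i=(2q^2+u^2+d^2)(l^2+r^2)$, which is positive. Then
$$\gamma=\frac{N_2+N_4+2(P-R)}{N}. \tag{11}$$
For $q\ne0$, the other two ratios of [1] are
$$\tilde U=\frac{u^2}{q^2}=\frac{N_1+N_2}{P+R}-1,\qquad \tilde D=\frac{d^2}{q^2}=\frac{N_3+N_4}{P+R}-1.$$
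All three are thus obtained from dileptons alone. Table I shows the reconstruction for the typical models.

| | $\chi$ | $\psi$ | $\eta$ | $LR$ |
|---|---|---|---|---|
| $q,u,d$ | $-1,1,-3$ | $1,-1,-1$ | $-2,2,-1$ | $-1,6,-8$ |
| $l,r$ | $3,1$ | $1,-1$ | $1,2$ | $3,-4$ |
| $J_1,\dots,J_4$ | $-\frac{25}8,\frac52,-\frac{39}4,-8$ | $\frac{19}8,-\frac32,\frac{13}4,0$ | $\frac54,0,-\frac{13}2,3$ | $-\frac{225}8,20,\frac{101}4,-28$ |
| $N_1,\dots,N_4$ | $10,10,18,82$ | $2,2,2,2$ | $20,20,8,17$ | $585,340,1033,592$ |
| $P,R$ from (10) | $9,1$ | $1,1$ | $4,16$ | $9,16$ |
| $\gamma$ from (11) | 0.9 | 0.5 | 0.2 | 0.36 |

*Table I. Probes and reconstructed quantities for $c=10/3$. The overall normalization of each model is omitted.*

The probes cannot detect the rescaling $(v,w)\to(\xi v,w/\xi)$ [5]. At most they can determine the six products of a quark coupling and a lepton coupling.

**Theorem 1.** *The $J_i$ and $N_i$ determine all six products, including their signs, except in two mutually exclusive cases. In each case there is exactly one other solution, up to rescaling.*

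- *(I) If $J_1=J_3=0$ and $ql\ne0$, the other solution is $(-q,u,d;\,l,-r)$.*
- *(II) If $J_2=J_4=0$ and $qr\ne0$, the other solution is $(q,-u,-d;\,l,-r)$.*

*Proof.* Let a primed model have the same probes. By (10), it has the same $P$, $R$, $\Pi_u$ and $\Pi_d$. In particular $q'l'=\pm ql$.

If $q'l'=ql$, then $J_1$ and $J_3$ give $u'r'=ur$ and $d'r'=dr$. Otherwise $q'l'=-ql\ne0$. Since $\Pi_u=(ql)(ur)$ and $\Pi_d=(ql)(dr)$ are unchanged, the whole triple $(ql,ur,dr)$ then changes sign. This reverses $J_1$ and $J_3$, so both must vanish.

The same argument applies to the triple $(qr,ul,dl)$. It is unchanged unless $qr\ne0$ and $J_2=J_4=0$, in which case it may change sign.

The two cases exclude each other, because
$$lJ_3-rJ_4=q\,(bl^2+r^2), \tag{12}$$
so that $J_3=J_4=0$ forces $q=0$. Finally, each model listed in the theorem reverses exactly the triple concerned, and so has the same probes. ∎

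The space of products has four dimensions, and each exceptional set has two. Equal products imply equal values of $(l+r)/(l-r)$, $u/q$ and $d/q$. The eight-fold ambiguity of [1] therefore disappears off the two surfaces, and is two-fold on them.

The usual families of models avoid both surfaces. Both exceptional cases require $q\ne0$.

- In the $E_6$ family, $u=r=-q$ and $l=-d$. Then $J_3=(b+1)ql$, which excludes (I). Also $J_2=q(d-q/2)$ and $J_4=q^2-d^2$ cannot both vanish, which excludes (II).
- Combinations of $Y$ and $B-L$, which include all left-right models, have $l=-3q$, $d=2q-u$ and $r=-2q-u$. Then $J_1=-(3a-1)q^2-(q+u)^2<0$. Also $J_2=-q(2q+7u)/2$ and $J_4=4q(u-q)$ cannot both vanish.

Exceptions do occur when an $E_6$ boson has kinetic mixing with hypercharge. With the normalizations of Table I, the charge $(21Q_\chi-15Q_\psi-24Y)/20$ is $(-2,1,-2;\,3,3)$, which is of type (II). Its partner is $(-2,-1,2;\,3,-3)$. One has a purely vector coupling to charged leptons and the other a purely axial one. Yet for equal $M$ and $\Gamma$ their dilepton distributions agree at every mass, rapidity and angle, up to the neglected $M_Z^2/\hat s$ terms.

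## Determination of gauge couplings with both colliders

To compare two models of the same mass, let $\delta$ denote the difference between their values of a quantity. We measure the difference in their data by
$$\delta_0=\max\Big\{\frac{|\delta J_i|}{\sqrt N},\ \frac{|\delta N_i|}{N},\ \frac{|\delta H_+|}{\rho},\ \frac{|\delta m|}{\rho}\Big\}.$$

**Theorem 2.** *For every model obeying (5), the probes $J_i$, $N_i$ and $H_\pm$ determine all five couplings up to their common sign. Moreover, if two such models have $\delta_0\le1/100$, then for a suitable choice of that sign*
$$|\delta\gamma|\le19\,\delta_0,\qquad |\delta w|\le68\,\delta_0|w|,\qquad |\delta v|\le C\,\delta_0|v|,$$
*where $C$ does not depend on the models.*

*Proof.* Equations (11), (8) and (6) give $\gamma$, $\rho$ and $m$ in turn. They fix $w$ up to a sign through
$$\epsilon\,(l+ir)^2=(2\gamma-1)\rho+2im. \tag{13}$$
Solving (2) then gives
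$$q=\frac{lJ_3-rJ_4}{bl^2+r^2},\qquad d=\frac{rJ_3+blJ_4}{bl^2+r^2},\qquad u=\frac{rJ_1+lJ_2-(a+\frac12)qlr}{l^2+r^2}. \tag{14}$$
No denominator can vanish. This proves uniqueness.

For the bounds, use (10) to write $2(P-R)=\sum_ip_i\Delta_i$, where
$$p_1=-\frac4{3a},\qquad p_2=\frac83,\qquad p_3=\frac{\kappa}{b^2-1},\qquad p_4=bp_3,\qquad \kappa=2+\frac43\Big(a-\frac1a\Big)<3.$$
Thus $|p_1|\le16/15$, $0<p_3\le1$ and $0<p_4\le2$. It follows that $\sum|p_i|<7$ and
$$\sum_ip_i^2(1+k_i^2)\le2.92+8.89+5+8<25.$$
Since $J_i^2\le(1+k_i^2)N_i$, the Cauchy–Schwarz inequality gives $\sum|p_iJ_i|\le5\sqrt N$.

With $\theta=(0,1,0,1)$, Eq. (11) gives the exact relation
$$N'\,\delta\gamma=\sum_ip_i\big[2J_i\,\delta J_i+(\delta J_i)^2\big]+\sum_i(\theta_i-p_i-\gamma)\,\delta N_i .$$
The coefficients in the last sum have moduli at most $16/15$, $8/3$, $2$ and $2$, whose total is below 8. Also $N'\ge(1-4\delta_0)N$. Hence
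$$|\delta\gamma|\le\frac{18+7\delta_0}{1-4\delta_0}\,\delta_0\le19\,\delta_0 .$$

By (7), $|\delta\rho|\le|\delta H_+|+\frac{11}8\rho|\delta\gamma|\le28\,\delta_0\rho$. The right side of (13) therefore changes by at most $(28+38+2)\delta_0\rho$. Choose the sign of $w'$ so that $w\cdot w'\ge0$. Then $|w+w'|\ge|w|$, and factoring the difference of squares in (13) gives $|\delta w|\le68\,\delta_0|w|$.

Finally, (14) is linear in $J$, and smooth and homogeneous of degree $-1$ in $w\ne0$. The segment from $w$ to $w'$ stays at least $0.32|w|$ away from the origin. Moreover $|J_i|\le3\sqrt N$ and $N\le2|v|^2|w|^2$. The mean value theorem gives the bound on $\delta v$. ∎

The constants are worst-case values. Their significance is that no model is singular. In [1] the $\psi$ model is poorly determined without polarization, because it lies at the fixed point of the approximate symmetry $l\leftrightarrow-r$ of the muon data. Equation (11) is regular there.

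All three inputs are necessary. Without the muon data, the rescaling and the two exceptional cases remain. Without the $J_i$, the signs of the quark couplings are lost. Without the $N_i$, consider two non-parallel solutions $w,w'$ of the muon data. As $v$ varies, each of them produces a three-dimensional subspace of vectors $J\in\mathbb R^4$. These subspaces share a plane, so a plane of quark couplings is ambiguous.

The width of a $Z'$ may be too small to measure well [6]. The peak yields are proportional to $N_i/\Gamma$, so they then give only the ratios of the $N_i$. Fits in [5] extracted $\Gamma$ for test models by comparing on-peak and off-peak rates. The next theorem shows that the ratios always suffice once the muon data are included.

**Theorem 3.** *For every model obeying (5), the $J_i$, the ratios $N_1:N_2:N_3:N_4$ and $H_\pm$ determine all five couplings up to their common sign. The peak yield then determines $\Gamma$.*

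*Proof.* Let two models have the same $J_i$ and $H_\pm$, and let $N_i'=\xi N_i$ with $\xi>0$. If $w'=\pm w$, Eq. (14) completes the proof. Suppose instead that $w'\ne\pm w$. By the Lemma $\gamma'\ne\gamma$, so $w$ and $w'$ are not parallel.

*Step 1.* We have
$$N_1-N_3=(u^2-d^2)r^2,\qquad N_2-N_4=(u^2-d^2)l^2.$$
If $u^2\ne d^2$, the ratios of the $N_i$ would give $\gamma'=\gamma$. Hence $u=\sigma d$, and likewise $u'=\sigma'd'$, with signs $\sigma,\sigma'$.

*Step 2.* Eliminating $q$ from (2) gives
$$bJ_1-aJ_3=(b\sigma-a)\,dr,\qquad 2J_2+J_4=(2\sigma+1)\,dl. \tag{15}$$
Neither prefactor vanishes. If one of $d,d'$ is zero, both are, and then (2) gives $qw=q'w'\ne0$. If $d\ne0$ and $\sigma=\sigma'$, then (15) gives $dw=d'w'$. In both cases $w$ and $w'$ would be parallel.

After exchanging the two models if necessary, we therefore have $\sigma=1$, $\sigma'=-1$ and $dd'\ne0$. Equation (15) becomes
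$$d'l'=-3\,dl,\qquad d'r'=-3\mu\,dr,\qquad \mu=\frac{b-a}{3(b+a)}=\frac{c-1}{9c-1}\in\Big[\frac1{13},\frac1{12}\Big].$$
Since $w$ and $w'$ are not parallel, $lr\ne0$. Then $t'=\mu t$, and the Lemma gives
$$6\le t^2<31,\qquad t'^2<1. \tag{16}$$

*Step 3.* Put $x=q/d$ and $x'=q'/d'$. Dividing $J_3=J_3'$ and $J_4=J_4'$ by $dl$ gives
$$x+3x'=-\frac{16\,t}{9c-1},\qquad x+3\mu x'=\frac4t .$$
The solution is
$$x=\frac{9c-1}{2ct}+\frac{2\mu t}{c},\qquad 3x'=-\frac{9c-1}{2ct}-\frac{2t}{c}.$$
The inequality of arithmetic and geometric means gives $3|x'|\ge2\sqrt{9c-1}/c>3$. Also
$$|x|\ge\frac{13}{3|t|}+\frac{4|t|}{91}.$$
The right side decreases on $0<|t|\le5.6$ and exceeds 1 at the endpoint. By (16), $|x|>1$.

*Step 4.* We have shown that $q^2>d^2$ and $q'^2>d'^2$. But
$$N_3-N_4=(q^2-d^2)(l^2-r^2).$$
By (16), this is negative for the first model and positive for the second. That contradicts $N_i'=\xi N_i$. ∎

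The couplings also give the width into ordinary fermions. The remainder of $\Gamma$ measures all other decays, visible or not.

We finally drop the assumption $[Q',T_i]=0$. The quark couplings are now $u_L,u_R,d_L,d_R$. In the probes, $(q,u)$ is replaced by $(u_L,u_R)$ for $i=1,2$, and $(q,d)$ by $(d_L,d_R)$ for $i=3,4$.

**Theorem 4.** *Under condition (5), the probes $J_i$, $N_i$ and $H_\pm$ determine all six couplings up to their common sign, except possibly in two cases:*

- *$J_1=J_2=0$;*
- *the muon data have a solution $w'\ne\pm w$ with $l'd_R=\pm r'd_L$.*

*Proof.* Assume that neither case holds, and let a primed model have the same probes.

Suppose first that $w'\ne\pm w$. Then $(d_L,d_R)\ne0$, since otherwise the second case would hold. The second line of (9) still applies. Together with $N_3$ and $N_4$, it fixes the diagonal entries of
$$\begin{pmatrix}d_L^2l^2&d_L^2r^2\\ d_R^2l^2&d_R^2r^2\end{pmatrix},$$
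and also the sum and the product of the off-diagonal entries. The primed matrix is thus equal to this matrix or to its transpose. Equality gives $\gamma'=\gamma$, contrary to the Lemma. Transposition gives $l'^2:r'^2=d_L^2:d_R^2$, which we have excluded.

We may therefore take $w'=w$. The first two formulas of (14) then fix $d_L$ and $d_R$. The up couplings follow from $J_1$ and $J_2$ unless $r^2=2al^2$. In that case a second solution would need $\delta u_L\ne0$ and $\delta u_R\ne0$. Equality of $N_1$ and $N_2$ gives
$$l^2\delta(u_L^2)+r^2\delta(u_R^2)=0,\qquad r^2\delta(u_L^2)+l^2\delta(u_R^2)=0.$$
Since $l^4\ne r^4$, both squares are unchanged. Both up couplings then change sign, which forces $J_1=J_2=0$. ∎

This covers the sequential $Z'$, whose couplings are those of the $Z$. It has $J_2>0$, $|t|\le1$ and $|d_R/d_L|\le1/5$, whereas the Lemma requires $|t'|\ge1/2$.

## Conclusions

The unique determination of $Z'$ charges, obtained in [1,2] for typical models with polarization and heavy flavor tagging, holds for arbitrary charges without either tool. Unpolarized dileptons at a hadron collider leave only a rescaling and, on two explicit surfaces, one sign. The muon-pair cross section and asymmetry remove both, and no direct measurement of the width is required.

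These statements concern the tree-level observables. We have not simulated an experiment, and we do not claim smaller error bars than a polarized machine would give. The attainable precision depends on radiative corrections, on the parton distributions and on the statistics available to separate the four channels. The angular asymmetry of the down quarks is the hardest part to isolate [4,9]. Theorem 2 shows that errors on the probes propagate linearly to the couplings, with a bound common to all models.
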